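# A short proof of the Lax–Oleinik formula on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pozza and Siconolfi proved that the Lax–Oleinik formula gives the unique flux-limited solution of a time-dependent Hamilton–Jacobi equation on a finite network, for continuous, convex, superlinear Hamiltonians and continuous initial data. We give a short, self-contained proof, including uniqueness. It uses no minimizing curves, no semicontinuity of the action, and no previously known existence or comparison theorem.

## 1. Introduction

### Previous results

Representation formulas on a junction were proved by Imbert, Monneau and Zidani [IMZ] and by Imbert and Monneau [IM], who introduced flux limiters. For general finite networks the formula is due to Pozza and Siconolfi [PS, Theorem 6.7]. Their proof has five parts:

1. They reduce to curves that do not oscillate at the vertices.
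2. They prove a weak lower semicontinuity property of the action and deduce that minimizers exist.
3. They show that minimizers are Lipschitz, using a reparametrization theorem of Davini, and deduce continuity of the value function.
4. They verify the equation through two boundary value problems on each arc.
5. They quote uniqueness from Siconolfi [S], who proves it through a semidiscrete problem on the vertices.

Pozza, Siconolfi and Sorrentino [PSS] extended the formula to periodic networks. Pozza [P] recently treated time-dependent Hamiltonians, countably many arcs, loops, and flux limiters above the usual bound. His proof removes part 1. It still passes through lower semicontinuity, Lipschitz minimizers, local problems on the arcs and the semidiscrete problem.

Comparison principles for related junction or boundary conditions have been proved with a vertex test function [IM], by blow-up [LS, FIM], and by freezing time [M].

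### What is new

The contribution is a proof of the whole of [PS, Theorem 6.7] by four elementary lemmas.

- Continuity follows by cutting one slow piece out of a nearly optimal curve (Lemma 1).
- Subsolutions are characterized by linear inequalities along segments. The value function satisfies these by definition (Lemma 2).
- The supersolution condition at a vertex follows by splitting an arbitrary curve at one visit to that vertex (Lemma 3).
- Two averages turn any subsolution into a test function valid on the whole network (Lemma 4). Comparison is then read off from the definition of supersolution.

Beyond calculus, we use only the basic properties of the Legendre transform recalled in Section 2.

The proof needs neither the exclusion of loops nor the upper bound on the flux limiter assumed in [PS], so we drop both. That generality already appears in [P]. We neither use nor reprove the separate results of [PS] on minimizers, and we do not treat the other extensions in [P].

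Several devices are borrowed. Lemma 2 is a form of the classical equivalence between subsolutions and dominated functions [F]. The cutting argument is familiar from quantitative homogenization [TY]. Averaging subsolutions along an interface is used in [BC, O]. Arcwise smoothing with a correction at the junction appears, for a different control problem, in [GKM].

## 2. Setting and statement

**The network.** Let $\mathcal E$ be a finite family of $C^1$ arcs $\gamma:[0,1]\to\mathbb R^N$ with $\dot\gamma\ne0$. Each arc is injective, except that $\gamma(0)=\gamma(1)$ is allowed. The family contains the reverse $\tilde\gamma(s)=\gamma(1-s)$ of each arc, and $\gamma((0,1))$ meets no arc other than $\gamma$ and $\tilde\gamma$. The union $\Gamma$ of the arcs is connected.

The set $\mathbf V$ of vertices consists of the endpoints of the arcs, and $\Gamma_x=\{\gamma:\gamma(1)=x\}$ for $x\in\mathbf V$. Let $d(x,y)$ be the length of a shortest path from $x$ to $y$ in $\Gamma$. This metric induces the Euclidean topology on $\Gamma$.

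**The data.** Each arc carries a continuous Hamiltonian $H_\gamma:[0,1]\times\mathbb R\to\mathbb R$, convex in $p$ and superlinear in $p$ uniformly in $s$, with $H_{\tilde\gamma}(s,p)=H_\gamma(1-s,-p)$. Each vertex carries a real number $c_x$, the flux limiter. The initial datum $u_0:\Gamma\to\mathbb R$ is continuous.

The Legendre transform $L_\gamma(s,\lambda)=\max_p\{\lambda p-H_\gamma(s,p)\}$ is continuous and uniformly superlinear, and
$$
H_\gamma(s,p)=\max_\lambda\{\lambda p-L_\gamma(s,\lambda)\}.\tag{1}
$$
By superlinearity, when $p$ stays bounded the maximum in (1) is attained in a bounded set of $\lambda$, independent of $s$.

**Solutions.** For $v:\Gamma\times[0,\infty)\to\mathbb R$ write $v^\gamma(s,t)=v(\gamma(s),t)$. Let $Q=(0,1)\times(0,\infty)$.

A *subtangent* to a function at a point is a $C^1$ function that equals it at that point and lies below it nearby. A *supertangent* lies above it instead. At a point $(1,t_0)$, "nearby" is relative to $\overline Q$; these are the constrained subtangents of [PS]. It does not matter whether test functions are defined beyond $s=1$, since $\Phi(1+\sigma,t)=2\Phi(1,t)-\Phi(1-\sigma,t)$ is a $C^1$ extension.

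We use the definitions of [S, PS]. A continuous function $v$ is a *subsolution* if:

- every supertangent $\Phi$ to any $v^\gamma$ at a point of $Q$ satisfies $\Phi_t+H_\gamma(s,\Phi_s)\le0$ there;
- for $x\in\mathbf V$ and $t_0>0$, every supertangent $\phi$ to $v(x,\cdot)$ at $t_0$ satisfies $\phi'(t_0)\le c_x$.

A continuous function $v$ is a *supersolution* if:

- every subtangent $\Phi$ to any $v^\gamma$ at a point of $Q$ satisfies $\Phi_t+H_\gamma(s,\Phi_s)\ge0$ there;
- whenever $x\in\mathbf V$, $t_0>0$ and $v(x,\cdot)$ has a subtangent $\phi$ at $t_0$ with $\phi'(t_0)<c_x$, there is $\gamma\in\Gamma_x$ such that every subtangent $\Phi$ to $v^\gamma$ at $(1,t_0)$ satisfies $\Phi_t+H_\gamma(1,\Phi_s)\ge0$ there.

A *solution* is both a subsolution and a supersolution.

**The formula.** A *curve* is an absolutely continuous map into $\mathbb R^N$ with values in $\Gamma$. Set
$$
L(\gamma(s),\lambda\dot\gamma(s))=L_\gamma(s,\lambda)\quad(0<s<1),\qquad L(x,0)=c_x\quad(x\in\mathbf V).
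$$
Every curve $\xi$ satisfies $\dot\xi=0$ almost everywhere on $\xi^{-1}(\mathbf V)$. So the values that [PS] assign to $L(x,q)$ for $x\in\mathbf V$ and $q\neq0$ do not affect the action
$$
A_\xi(\alpha,\beta)=\int_\alpha^\beta L(\xi,\dot\xi)\,dt\in(-\infty,+\infty].
$$
Define
$$
u(x,t)=\inf\{u_0(\xi(0))+A_\xi(0,t)\;:\;\xi:[0,t]\to\Gamma\text{ a curve},\ \xi(t)=x\}.
$$

> **Theorem.** The function $u$ is the unique solution with $u(\cdot,0)=u_0$. Moreover, if $v$ is a subsolution, $w$ is a supersolution and $v(\cdot,0)\le w(\cdot,0)$, then $v\le w$.

### Three immediate facts

There are finitely many arcs, and each $L_\gamma$ is continuous and superlinear. Hence for each $R>0$ there is $C_R\ge0$ such that, almost everywhere along every curve,
$$
L(\xi,\dot\xi)\ge R|\dot\xi|-C_R,\qquad\text{and}\qquad L(\xi,\dot\xi)\le C_R\ \text{ where }|\dot\xi|\le R.\tag{2}
$$

Concatenation gives, for every curve on $[\alpha,\beta]\subset[0,\infty)$,
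$$
u(\xi(\beta),\beta)\le u(\xi(\alpha),\alpha)+A_\xi(\alpha,\beta).\tag{3}
$$

Finally, $\gamma$ is bi-Lipschitz on each proper closed subinterval $I$ of $[0,1]$. A curve $\xi:[\alpha,\beta]\to\gamma(I)$ can therefore be written as $\gamma\circ\eta$, with $\eta$ absolutely continuous. Suppose that $0<\eta<1$ on $(\alpha,\beta)$, and that $\Phi$ is $C^1$ with $\Phi_t+H_\gamma(s,\Phi_s)\le0$ at the points $(\eta(t),t)$. By (1), $\Phi_t+\dot\eta\,\Phi_s\le L_\gamma(\eta,\dot\eta)$ almost everywhere. Integrating gives
$$
\Phi(\eta(\beta),\beta)\le\Phi(\eta(\alpha),\alpha)+A_\xi(\alpha,\beta).\tag{4}
$$

## 3. Continuity

**Lemma 1.** *The function $u$ is finite and continuous on $\Gamma\times[0,\infty)$, and $u(\cdot,0)=u_0$.*

*Proof.* Given $\varepsilon>0$, uniform continuity of $u_0$ provides $R$ with $u_0(y)+R\,d(x,y)\ge u_0(x)-\varepsilon$ for all $x,y$. By (2), using a constant curve for the upper bound,
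$$
u_0(x)-\varepsilon-C_Rt\le u(x,t)\le u_0(x)+C_1t.\tag{5}
$$
Thus $u$ is finite, $u(\cdot,0)=u_0$, and $u(\cdot,t)\to u_0$ uniformly as $t\to0$.

Now fix $\theta>0$, and let $t\ge\theta$ and $0<h\le\theta/2$. Choose a competitor $\xi$ for $u(x,t)$ whose cost is at most $u(x,t)+1$. By (2) and (5), its length satisfies
$$
\int_0^t|\dot\xi|\le A_\xi(0,t)+C_1t\le Kt,\qquad K=2C_1+\frac{1+\max u_0-\min u_0}{\theta}.
$$
The interval $[0,t]$ contains $\lfloor t/(2h)\rfloor\ge t/(4h)$ nonoverlapping intervals of length $2h$. On one of them $\xi$ has length at most $4Kh$.

Replace that piece by a shortest path between its endpoints, run at constant speed in time $h$, and shift the remainder of the curve earlier by $h$. The removed piece has action at least $-2C_1h$. The new piece has action at most $C_{4K}h$. Hence
$$
u(x,t-h)\le u(x,t)+Ch,\qquad C=2C_1+C_{4K},\tag{6}
$$
because the cost of $\xi$ can be taken arbitrarily close to $u(x,t)$.

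Let $t,t'\ge\theta$, and suppose that $h=d(x,y)+|t-t'|$ lies in $(0,\theta/2]$. We can travel from $x$ at time $t-h$ to $y$ at time $t'$ with speed at most $1$, and this takes time at most $2h$. By (2), (3) and (6),
$$
u(y,t')\le u(x,t-h)+2C_1h\le u(x,t)+(C+2C_1)h.
$$
Exchanging the two points shows that $u$ is locally Lipschitz for $t>0$, with respect to $d$ and time. ∎

## 4. Subsolutions

**Lemma 2.** *A continuous function $v$ is a subsolution if and only if, for all $t\ge0$ and $h>0$,*
$$
v(x,t+h)-v(x,t)\le c_xh\qquad(x\in\mathbf V),\tag{7}
$$
$$
v^\gamma(s+\lambda h,t+h)-v^\gamma(s,t)\le\int_0^hL_\gamma(s+\lambda\tau,\lambda)\,d\tau\qquad\big(\gamma\in\mathcal E;\ s,\,s+\lambda h\in(0,1)\big).\tag{8}
$$
*In particular, $u$ is a subsolution.*

*Proof.* Assume (7) and (8). Let $\Phi$ be a supertangent to $v^\gamma$ at $(s,t)\in Q$. Apply (8) to the segment from $(s-\lambda h,t-h)$ to $(s,t)$, divide by $h$, and let $h\to0$. This gives $\Phi_t+\lambda\Phi_s\le L_\gamma(s,\lambda)$ for every $\lambda$. By (1), $\Phi_t+H_\gamma(s,\Phi_s)\le0$. The vertex condition follows from (7) in the same way.

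Conversely, let $v$ be a subsolution and let $\varepsilon>0$. For $x\in\mathbf V$, the function
$$
\tau\mapsto v(x,t+\tau)-c_x\tau-\frac{\varepsilon}{h-\tau}
$$
attains its maximum on $[0,h)$. A maximum at $\tau>0$ would give a supertangent of slope greater than $c_x$, so the maximum is at $0$. Letting $\varepsilon\to0$ and then $\tau\to h$ gives (7).

For (8) we use the same argument, localized near the segment. Fix $\gamma,s,\lambda,t,h$ and put
$$
f(\sigma,\tau)=v^\gamma(\sigma+\lambda\tau,t+\tau)-\int_0^\tau L_\gamma(s+\lambda\rho,\lambda)\,d\rho
$$
for $|\sigma-s|\le r$ and $0\le\tau\le h$. Here $r>0$ is so small that $\sigma+\lambda\tau$ stays in $(0,1)$. Let $(\sigma_k,\tau_k)$, with $\tau_k<h$, maximize
$$
f(\sigma,\tau)-k(\sigma-s)^2-\frac{\varepsilon}{h-\tau}.
$$
Since $f$ is bounded, $\sigma_k\to s$ as $k\to\infty$.

Suppose that $k$ is large and $\tau_k>0$. Then the maximum is interior, and it provides a supertangent $\Phi$ to $v^\gamma$ at $(\sigma_k+\lambda\tau_k,t+\tau_k)$. By the subsolution property and (1),
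$$
L_\gamma(s+\lambda\tau_k,\lambda)+\frac{\varepsilon}{(h-\tau_k)^2}=\Phi_t+\lambda\Phi_s\le L_\gamma(\sigma_k+\lambda\tau_k,\lambda).
$$
This is impossible for large $k$, because $L_\gamma(\cdot,\lambda)$ is uniformly continuous and $\varepsilon/(h-\tau_k)^2\ge\varepsilon/h^2$.

So $\tau_k=0$ for large $k$, and $f(s,\tau)-\varepsilon/(h-\tau)\le f(\sigma_k,0)$ for all $\tau<h$. Let $k\to\infty$, then $\varepsilon\to0$, then $\tau\to h$. We obtain $f(s,h)\le f(s,0)$, which is (8).

The function $u$ is continuous by Lemma 1, and for $u$ both (7) and (8) are cases of (3). ∎

## 5. The supersolution property

**Lemma 3.** *The function $u$ is a supersolution.*

*Proof.* We show that if the condition fails at $(x,t_0)$, then the costs of all competitors exceed $u(x,t_0)$ by a fixed positive amount. This contradicts the definition of $u$.

For a curve $\xi:[0,t_0]\to\Gamma$ ending at $x$, write $J(t)=u_0(\xi(0))+A_\xi(0,t)$. Then $J(t)\ge u(\xi(t),t)$ for all $t$, and $J(t_0)$ is the cost of $\xi$.

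*Preparation.* Suppose that $\Phi$ is a subtangent to $u^\gamma$ at $(s_0,t_0)$, with $0<s_0\le1$ and $t_0>0$, and that $\Phi_t+H_\gamma(s_0,\Phi_s)<0$ there. Subtract $(s-s_0)^2+(t-t_0)^2$ from $\Phi$. Then, for every small $r>0$, on the set $\{|s-s_0|\le r,\ t_0-r\le t\le t_0\}\cap\overline Q$ we have
$$
\Phi_t+H_\gamma(s,\Phi_s)\le0,\qquad\text{and}\qquad u^\gamma\ge\Phi+r^2\ \text{ where }|s-s_0|=r\text{ or }t=t_0-r.\tag{9}
$$

Given a closed neighbourhood $B$ of $x$ in $\Gamma$, the *entry time* of $\xi$ is the least $\sigma\in[t_0-r,t_0]$ with $\xi([\sigma,t_0])\subset B$. Either $\sigma=t_0-r$, or $\xi(\sigma)$ lies on the boundary of $B$ in $\Gamma$.

*Interior points.* Suppose that the condition fails at $x=\gamma(s_0)$, where $0<s_0<1$. Take $\Phi$ and a small $r$ as in (9), and let $B=\gamma([s_0-r,s_0+r])$. For every competitor $\xi$, with entry time $\sigma$, (9) and (4) give
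$$
J(t_0)\ge u(\xi(\sigma),\sigma)+A_\xi(\sigma,t_0)\ge\Phi(s_0,t_0)+r^2=u(x,t_0)+r^2.
$$
This is the required contradiction.

*Vertices.* Suppose that the condition fails at $x\in\mathbf V$. Then $u(x,\cdot)$ has a subtangent $\phi$ at $t_0$ with $\phi'(t_0)<c_x$. Also, for **every** $\gamma\in\Gamma_x$, there is a subtangent $\Phi^\gamma$ to $u^\gamma$ at $(1,t_0)$ with
$$
a_\gamma+H_\gamma(1,p_\gamma)<0,\qquad a_\gamma=\Phi^\gamma_t(1,t_0),\quad p_\gamma=\Phi^\gamma_s(1,t_0).
$$

Let $a$ be the least of the numbers $\phi'(t_0)$ and $a_\gamma$, $\gamma\in\Gamma_x$. Each $\Phi^\gamma(1,\cdot)$ is a subtangent to $u(x,\cdot)$ at $t_0$, so $a$ is the slope of such a subtangent. Choose $b>a$ so close to $a$ that $b<c_x$ and $b+H_\gamma(1,p_\gamma)<0$ for all $\gamma\in\Gamma_x$.

Prepare each $\Phi^\gamma$ as above. Take $r<\min\{1/2,t_0\}$ so small that (9) holds for each of them and
$$
b+H_\gamma(s,p_\gamma)\le0\qquad(\gamma\in\Gamma_x,\ 1-r\le s\le1),\tag{10}
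$$
$$
u(x,\tau)+b(t_0-\tau)>u(x,t_0)\qquad(t_0-r\le\tau<t_0).\tag{11}
$$
Inequality (11) holds for small $r$ because $u(x,\cdot)$ has a subtangent of slope $a<b$.

Let $B=\bigcup_{\gamma\in\Gamma_x}\gamma([1-r,1])$. Take any competitor $\xi$, with entry time $\sigma$. Let $\tau$ be the first time in $[\sigma,t_0]$ at which $\xi(\tau)=x$.

During $[\sigma,\tau)$ the curve stays in one component $\gamma([1-r,1))$ of $B\setminus\{x\}$. As in the interior case, (9) and (4) give
$$
J(\tau)\ge\Phi^\gamma(1,\tau)+r^2.\tag{12}
$$
If $\tau=\sigma$, then $\sigma=t_0-r$, and (12) holds for every $\gamma\in\Gamma_x$ directly by (9).

The set $\{t\in(\tau,t_0):\xi(t)\ne x\}$ is a countable union of disjoint open intervals $(\alpha,\beta)$. On each of them, $\xi$ leaves $x$ and returns to $x$ within one branch $\gamma([1-r,1])$. By (10), we may apply (4) to the function $bt+p_\gamma s$, which gives $A_\xi(\alpha,\beta)\ge b(\beta-\alpha)$. At almost every other time in $(\tau,t_0)$, the integrand equals $c_x>b$. Since $L$ is bounded below, we may sum these contributions:
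$$
A_\xi(\tau,t_0)\ge b(t_0-\tau).\tag{13}
$$

Combining (12), (13) and $J(\tau)\ge u(x,\tau)$, we find $J(t_0)\ge g(\tau)$, where
$$
g(\tau)=\max\Big\{u(x,\tau),\ \min_{\gamma\in\Gamma_x}\Phi^\gamma(1,\tau)+r^2\Big\}+b(t_0-\tau).
$$
The function $g$ is continuous on $[t_0-r,t_0]$ and does not depend on $\xi$. It exceeds $u(x,t_0)$ for $\tau<t_0$ by (11), and $g(t_0)=u(x,t_0)+r^2$. So every competitor costs at least $\min g>u(x,t_0)$, a contradiction. ∎

## 6. Uniqueness

**Lemma 4.** *Let $v$ be a subsolution and let $T,\varepsilon>0$. There is a continuous function $z$ on $\Gamma\times[0,T]$ such that $|z-v|\le\varepsilon$, each $z^\gamma$ is $C^1$ on the closed rectangle $[0,1]\times[0,T]$, and*
$$
z^\gamma_t+H_\gamma(s,z^\gamma_s)\le\varepsilon\ \text{ on that rectangle},\qquad z_t(x,\cdot)\le c_x\ \text{ for }x\in\mathbf V.
$$

*Proof.* *Averaging in time.* The inequalities (7) and (8) are preserved by forward time translations and by averages. So they hold for
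$$
\bar v(x,t)=\frac1\rho\int_t^{t+\rho}v(x,\tau)\,d\tau.
$$
Fix $\rho>0$ so small that $|\bar v-v|\le\varepsilon/2$ on $\Gamma\times[0,T]$. The derivative $\bar v_t=(v(x,t+\rho)-v(x,t))/\rho$ is continuous on $\Gamma\times[0,\infty)$. By (7), it is at most $c_x$ at each vertex $x$.

*Averaging in space.* Fix one orientation $\gamma$ of each arc and write $U=\bar v^\gamma$. For $0<\delta<1$ put
$$
W(s,t)=\frac1\delta\int_s^{s+\delta}U(\sigma,t)\,d\sigma,\qquad0\le s\le1-\delta.
$$
Since $U$ and $U_t$ are continuous, $W$ is $C^1$ up to the boundary. Average (8) over the starting point, divide by $h$, and let $h\to0$. This gives, first for $0<s<1-\delta$ and then at the endpoints by continuity,
$$
W_t+\lambda W_s\le\frac1\delta\int_s^{s+\delta}L_\gamma(\sigma,\lambda)\,d\sigma\qquad(\lambda\in\mathbb R).\tag{14}
$$
For $t\le T$, the derivative $W_t$ is an average of $U_t$ and so is bounded independently of $\delta$. Taking $\lambda=\pm1$ in (14) shows that the same is true of $W_s$.

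*Restoring the vertex values.* On $[0,1]\times[0,T]$ define
$$
Z(s,t)=W((1-\delta)s,t)+(1-s)\,e_0(t)+s\,e_1(t),
$$
where
$$
e_0(t)=U(0,t)-W(0,t),\qquad e_1(t)=U(1,t)-W(1-\delta,t).
$$
Then $Z$ is $C^1$, and $Z=U$ at $s=0$ and $s=1$.

Because $U$ and $U_t$ are uniformly continuous on the rectangle, $e_0$ and $e_1$ tend to $0$ in $C^1([0,T])$ as $\delta\to0$. This is the reason for averaging in time first. Using also the bound on $W_s$, we have, uniformly on the rectangle,
$$
Z=U+o(1),\qquad Z_t=W_t((1-\delta)s,t)+o(1),\qquad Z_s=W_s((1-\delta)s,t)+o(1).
$$
By (14) and the continuity of $L_\gamma$,
$$
Z_t+\lambda Z_s-L_\gamma(s,\lambda)\le o(1),
$$
uniformly on the rectangle and for $\lambda$ in any bounded set. Since $Z_s$ is bounded independently of $\delta$, a fixed bounded set of $\lambda$ suffices in (1). Hence $Z_t+H_\gamma(s,Z_s)\le o(1)$ uniformly.

For small $\delta$, set $z^\gamma=Z$ on each of the chosen arcs. These functions agree with $\bar v$ at the vertices, so they define a continuous function $z$ with $z_t(x,\cdot)\le c_x$ and $|z-v|\le\varepsilon$. The inequality on the reversed arcs follows from $H_{\tilde\gamma}(s,p)=H_\gamma(1-s,-p)$. ∎

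**Proof of the Theorem.** By Lemmas 1–3, $u$ is a solution with initial datum $u_0$. It remains to prove the comparison statement, which implies uniqueness.

Let $v$ and $w$ be as in the Theorem. Fix $T,\varepsilon>0$, take $z$ from Lemma 4, and put
$$
\zeta(x,t)=z(x,t)-\varepsilon t-\frac{\varepsilon}{T-t},\qquad0\le t<T.
$$
Then
$$
\zeta^\gamma_t+H_\gamma(s,\zeta^\gamma_s)<0\ \text{ on }[0,1]\times[0,T)\text{ for all }\gamma,\qquad \zeta_t(x,\cdot)<c_x\ \text{ for all }x\in\mathbf V.\tag{15}
$$
The function $w-\zeta$ attains its minimum $m$ over $\Gamma\times[0,T)$ at some point $(x,t_0)$. Suppose that $t_0>0$. Then $\zeta+m$ touches $w$ from below at that point.

- If $x\notin\mathbf V$, then (15) contradicts the first supersolution condition.
- If $x\in\mathbf V$, then $\zeta(x,\cdot)+m$ is a subtangent to $w(x,\cdot)$ with slope less than $c_x$. For every $\gamma\in\Gamma_x$, the function $\zeta^\gamma+m$ is a subtangent to $w^\gamma$ at $(1,t_0)$ and satisfies (15). This contradicts the second supersolution condition.

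Thus $t_0=0$, and so $m\ge w(x,0)-z(x,0)\ge-\varepsilon$. It follows that
$$
w\ge\zeta-\varepsilon\ge v-2\varepsilon-\varepsilon t-\frac{\varepsilon}{T-t}\qquad\text{on }\Gamma\times[0,T).
$$
Let $\varepsilon\to0$. Since $T$ is arbitrary, $v\le w$ everywhere. ∎
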